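\documentclass[11pt,a4paper]{scrartcl}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}

\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\BigOh}{\mathcal{O}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\NP}{\textup{NP}}

\title{Compression with Costs: Polynomial Sketches for Weighted Matchings and Min-Cost Linkages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
{\small
Kratsch and Wahlstr\"om showed that one small matrix can record which subsets of~$k$ terminals in a graph are joined by disjoint paths. The same is known for the subsets that are covered by a matching. These encodings say whether a solution exists, but not what it costs. With~$n$ vertices and weights up to~$W$, the known exact encodings of the costs have size exponential in~$k$ or at least linear in~$n$, even for~$W=1$.

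We settle the weighted question by giving an exact encoding of polynomial size. In randomized time polynomial in~$n$ and~$W$, we compute a sketch of~$\BigOh(k^7\log(nW))$ bits that determines the minimum weight of a matching for each of the~$2^k$ subsets of terminals. For bipartite graphs, and hence for min-cost linkages in digraphs, every value can be read from the sketch in time polynomial in the size of the sketch. For general graphs, the values have short certificates. The main step is a structural fact: once ties are broken, the optimal matchings for all subsets together span a space of dimension at most~$\binom k2+1$, and this bound is tight.

As applications, we obtain randomized polynomial kernels for \textsc{Max-Cut} parameterized by the number of crossings in a drawing, and for \textsc{Mixed Chinese Postman} parameterized by the number of undirected edges. We also show that the work function algorithm for the server problem can be run exactly in polynomial space, without storing the past requests.
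}
\end{abstract}

\section{Introduction}

Many algorithms solve the same flow or matching problem over and over, on a large graph in which only a few vertices, the \emph{terminals}, change their role between calls. It is then natural to replace the graph by a summary whose size depends mainly on the number~$k$ of terminals. A table of all answers is such a summary, but it has exponentially many entries. The question is when a polynomial amount of information is enough.

Kratsch and Wahlstr\"om~\cite{KW14} gave a surprising answer for disjoint paths. The terminal sets that can be linked form a matroid, a gammoid, and a matrix representing it has size polynomial in~$k$ and~$\log n$. An exponential-time algorithm for \textsc{Odd Cycle Transversal} can be run on this matrix in place of the graph, and this gave the first polynomial kernel for that problem. The method was later strengthened to return a small graph~\cite{KW20}, extended to matchings and path packings~\cite{AKLT15,Wah24}, and recently made deterministic~\cite{KK26}.

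The same question has been studied outside kernelization. Assadi, Khanna, Li, and Tannen~\cite{AKLT15} call it \emph{dynamic sketching}. They give polynomial sketches for shortest paths, minimum spanning trees, and maximum cardinality matchings. Fafianie, Kratsch, and Quyen~\cite{FKQ16} call it \emph{preprocessing under uncertainty}, and treat minimum weight matroid bases and maximum cardinality bipartite matchings. So weights can be handled for a single path or tree, and disjointness can be handled without weights. The combination of the two, which is weighted matching or min-cost flow with unit capacities, has remained open.

\paragraph{The terminal matching problem.}
Let~$G=(V,E)$ be a graph with~$n$ vertices, weights~$w\colon E\to\{0,\ldots,W\}$, and a set~$T\subseteq V$ of~$k$ terminals. Put~$U=V\setminus T$. For~$X\subseteq T$, an \emph{$X$-matching} is a matching whose vertex set is exactly~$U\cup X$. Let~$\nu(X)$ be the minimum weight of an~$X$-matching, or~$\infty$ if there is none. We ask for an encoding of the function~$\nu$ of size polynomial in~$k$ and~$\log(nW)$. The bipartite case contains the minimum total length of disjoint paths between sets of terminals, that is, the valuated gammoids (see~\cite{DW92,HLSV22}).

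\paragraph{What makes weights difficult?}
The standard way to put weights into a matrix is to give the edge~$e$ the entry~$\xi^{w(e)}$, for a variable~$\xi$, and to look at the lowest power of~$\xi$ in a determinant~\cite{MVV87}. One can still eliminate the non-terminals and arrive at a~$k\times k$ matrix. But its entries now have degree about~$nW$. They cannot simply be truncated, as the low terms may cancel in a minor, and evaluating them at a point loses the lowest power. To our knowledge, this matrix and the table of~$2^k$ values were the only ways known to shrink the graph while keeping~$\nu$. Wahlstr\"om~\cite{Wah13} met the same obstacle when he asked whether his compression for cycles through given vertices can keep track of their length.

\paragraph{Our work.}
We use the eliminated matrix to learn about the optimal matchings themselves, and then discard it. Whether an edge belongs to the optimal~$X$-matching can be read from an entry of an inverse matrix. As~$X$ varies, that inverse changes only through a~$k\times k$ block. Letting~$\xi$ tend to zero, we find that the incidence vectors of all optimal matchings lie in one rational space of dimension at most~$\binom k2+1$, which we can compute (Section~\ref{sec:model}).

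A vector in this space has only~$\BigOh(k^2)$ coordinates. It is a matching exactly if these coordinates satisfy one quadratic equation for each edge and one linear equation for each vertex. A basis of these equations is small, and this basis, with the cost function, is our sketch (Section~\ref{sec:sketch}). For bipartite graphs the semidefinite relaxation of the stored system is exact, which gives polynomial query time. For general graphs a query is a problem in~\NP, and this suffices for kernelization (Section~\ref{sec:appl}).

The result has three limits. The sketch is not itself a graph. Its polynomial-time construction needs unary weights, although a sketch of the same size exists for binary weights. Finally, we obtain polynomial query time only in the bipartite case.

\paragraph{Related work.}
Several ingredients are borrowed. The plan of encoding terminal behavior by a matrix, running an exponential algorithm on the encoding, and returning by \NP-hardness is that of Kratsch and Wahlstr\"om~\cite{KW14}. Reading an isolated matching from the inverse of the Tutte matrix is due to Mulmuley, Vazirani, and Vazirani~\cite{MVV87}. Our dimension bound is in the spirit of the theorem of Bieri and Groves~\cite{BG84} that tropicalization preserves dimension, though we do not use it. Jansen and Pieterse~\cite{JP19} sparsify constraint systems by keeping a basis of low-degree equations. Semidefinite relaxations of Boolean equations are classical; see Lov\'asz and Schrijver~\cite{LS91}.

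Eppstein and Vazirani~\cite{EV21} introduced matching-mimicking networks, which are small graphs with the same matchable terminal sets. Matrices of polynomials are also used in sensitivity oracles~\cite{BS19,CKS26}. These allow changes anywhere in the graph, and their size is accordingly polynomial in~$n$.

\section{Preliminaries}

\subsection{Kernelization}

A \emph{polynomial compression} of a parameterized problem is a polynomial-time map from an instance with parameter~$k$ to an equivalent instance, of size~$k^{\BigOh(1)}$, of some fixed language. It is a \emph{polynomial kernel} if the output is an instance of the original problem. Our compressions are randomized with one-sided error: negative instances stay negative, and positive instances stay positive with probability at least~$1/2$. If the target language is in~\NP, and the original problem is \NP-hard with the parameter written in unary, then a Karp reduction turns a polynomial compression into a polynomial kernel~\cite{BTY11}.

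\subsection{Matchings and matrices}

We write~$[P]$ for the truth value, $0$ or~$1$, of a statement~$P$. Graphs are simple, and we assume~$k,W\geq1$. Throughout,
\[
 d=\binom k2+1 .
\]
An~$X$-matching of weight~$\nu(X)$ is called \emph{optimal}.

We may assume that an~$\emptyset$-matching exists. Indeed, a matching algorithm finds a set~$X_0$ that has an~$X_0$-matching, or reports that~$\nu$ is infinite everywhere. For each~$t\in X_0$, make~$t$ a non-terminal and attach a new terminal to it by an edge of weight zero. The~$X$-matchings of the old graph correspond to the~$(X\triangle X_0)$-matchings of the new one, with the same weights. This preserves~$k$ and bipartiteness and at most doubles~$n$. The set~$X_0$ is stored with the sketch.

Order the vertices. The \emph{Tutte matrix} of~$G$ is the skew-symmetric matrix~$A$ with~$A_{uv}=-A_{vu}=z_e$ for each edge~$e=uv$ with~$u<v$, where the~$z_e$ are variables. Its other entries are zero. For~$S\subseteq V$ of even size, the principal submatrix~$A[S]$ satisfies
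\[
 \det A[S]=(\Pf A[S])^2, \qquad \Pf A[S]=\sum_M \pm\prod_{e\in M}z_e ,
\]
where~$M$ ranges over the perfect matchings of~$G[S]$. If~$A[S]$ is nonsingular and~$u,v\in S$, then differentiating the first identity gives
\begin{equation}\label{eq:deriv}
 \frac{\partial \Pf A[S]}{\partial z_e}=\Pf A[S]\cdot (A[S]^{-1})_{vu}.
\end{equation}

We use two more standard facts. The \emph{isolation lemma}~\cite{MVV87} says that if the elements of~$E$ get independent uniform weights from~$\{1,\ldots,R\}$, then a given nonempty family of subsets of~$E$ has a unique member of minimum weight with probability at least~$1-|E|/R$. Second, in a bipartite graph every nonnegative edge vector with sum at most one at each vertex is a convex combination of matchings (see~\cite{Sch03}).

\subsection{Bases with small coefficients}

We need bases in which all vectors have small coefficients, in two senses of ``small''. The second is the barycentric spanner of Awerbuch and Kleinberg~\cite{AK08}. Polynomials are given by the list of all their coefficients.

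\begin{lemma}\label{lem:basis}
The following can be computed in polynomial time.
\begin{enumerate}[(i)]
\item Given a family of vectors over~$\Q[\xi]$, a subfamily that is a basis of their span over~$\Q(\xi)$, such that the coefficients of each given vector in this basis have no pole at~$\xi=0$.
\item Given a family of vectors over~$\Q$, a subfamily that is a basis of their span, such that the coefficients of each given vector in this basis lie in~$[-2,2]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with any basis from the family, and fix a set of coordinates on which it forms a nonsingular square matrix. If some vector has a forbidden coefficient~$c$ at some basis vector, exchange the two. This multiplies the determinant by~$c$. In case~(i), the determinant is a nonzero polynomial of polynomially bounded degree, and its order of vanishing at zero decreases. In case~(ii), after clearing denominators, it is a nonzero integer of polynomial length, and its absolute value at least doubles. So there are polynomially many exchanges.
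\end{proof}

\section{A linear encoding of all optimal matchings}\label{sec:model}

The aim of this section is to describe the optimal matchings by few variables.

\begin{definition}
A \emph{model} is a family of linear forms~$x_e(y_1,\ldots,y_r)$, one for each~$e\in E$, where~$r\leq \min(d,|E|)$ and all coefficients are rationals in~$[-2,2]$. It \emph{captures} a set~$X\subseteq T$ if there are an optimal~$X$-matching~$M$ and a point~$y\in\{0,1\}^r$ with~$x_e(y)=[e\in M]$ for all~$e\in E$.
\end{definition}

The algebraic work is done in the following lemma.

\begin{lemma}\label{lem:main}
Let~$\omega\colon E\to\{1,\ldots,\Omega\}$. In time polynomial in~$n$ and~$\Omega$ one can compute rational vectors~$a_e$, $e\in E$, of a common dimension at most~$d$, with the following property. Suppose that the~$\emptyset$-matching of minimum $\omega$-weight is unique, and that~$M$ is the unique~$X$-matching of minimum $\omega$-weight for some~$X\subseteq T$. Then there is a vector~$b$ with~$\langle a_e,b\rangle=[e\in M]$ for all~$e\in E$.
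\end{lemma}

\begin{proof}
Substitute~$z_e=\xi^{\omega(e)}$ in the Tutte matrix. If~$A[U]$ is singular over~$\Q(\xi)$, then the minimum~$\emptyset$-matching is not unique, and we may return zero vectors. Otherwise we eliminate the non-terminals. Let~$N$ be the~$V\times V$ matrix that equals~$A[U]^{-1}$ on~$U\times U$ and is zero elsewhere. Define a~$V\times T$ matrix~$H$ and a skew-symmetric~$T\times T$ matrix~$B$ by
\[
 H[U,T]=-A[U]^{-1}A[U,T],\qquad H[T,T]=I,\qquad B=A[T]+A[U,T]^{\top}A[U]^{-1}A[U,T].
\]
For each edge~$e=uv$ with~$u<v$, let~$\tau_e\in\Q(\xi)^d$ be the vector with the coordinates
\[
 \xi^{\omega(e)}N_{vu}\qquad\text{and}\qquad \xi^{\omega(e)}\,(H_{vi}H_{uj}-H_{vj}H_{ui})\quad\text{for } i,j\in T,\ i<j .
\]
These vectors do not depend on~$X$. After multiplication by~$(\det A[U])^2$, their entries are polynomials of degree~$\BigOh(n\Omega)$, computable in polynomial time. By Lemma~\ref{lem:basis}(i) we find edges~$e_1,\ldots,e_r$, with~$r\leq d$, and rational functions~$\alpha_{e,i}$ without a pole at zero, such that
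\begin{equation}\label{eq:tau}
 \tau_e=\sum_{i=1}^r\alpha_{e,i}\,\tau_{e_i}\qquad\text{for all } e\in E .
\end{equation}
We return~$a_e=(\alpha_{e,1}(0),\ldots,\alpha_{e,r}(0))$.

Now let~$X$ and~$M$ be as in the statement, and put~$S=U\cup X$. The lowest term of~$\Pf A[S]$ is~$\pm\xi^{\omega(M)}$, so~$A[S]$ is nonsingular. For~$e\in E$ let
\[
 p_e=\frac{\sum_{M'\ni e}\pm\,\xi^{\omega(M')}}{\sum_{M'}\pm\,\xi^{\omega(M')}},
\]
where~$M'$ ranges over the~$X$-matchings and the signs are those of the Pfaffian. Since~$M$ is the unique lightest one, $p_e$ has no pole at zero, and
\begin{equation}\label{eq:limit}
 p_e(0)=[e\in M].
\end{equation}

Let~$N^X$ be the matrix~$A[S]^{-1}$, padded with zeros to size~$V\times V$. By~\eqref{eq:deriv} we have~$p_e=\xi^{\omega(e)}N^X_{vu}$; if~$e$ has an end outside~$S$, then both sides vanish. The Schur complement of~$A[U]$ in~$A[S]$ is~$B[X]$, which is therefore nonsingular. Write~$C=B[X]^{-1}$. The block inversion formula, together with skew-symmetry, gives
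\[
 N^X=N+H[V,X]\;C\;H[V,X]^{\top}.
\]
As~$C$ is skew-symmetric, it follows that
\[
 p_e=\xi^{\omega(e)}N_{vu}+\sum_{i,j\in X,\ i<j}C_{ij}\cdot\xi^{\omega(e)}(H_{vi}H_{uj}-H_{vj}H_{ui}).
\]
Thus~$p_e$ is the value at~$\tau_e$ of a linear functional that does not depend on~$e$. Applying this functional to~\eqref{eq:tau} yields~$p_e=\sum_i\alpha_{e,i}\,p_{e_i}$. No term has a pole at zero, so we may set~$\xi=0$. By~\eqref{eq:limit}, the vector~$b$ with~$b_i=[e_i\in M]$ is as required.
\end{proof}

If we ignore the running time, the lemma gives the structural fact announced in the introduction.

\begin{theorem}\label{thm:dim}
Let~$G$ be a graph with~$k$ terminals and real edge weights, in which each~$X\subseteq T$ has at most one~$X$-matching of minimum weight. Then the incidence vectors of these matchings span a space of dimension at most~$\binom k2+1$.
\end{theorem}

\begin{proof}
The reduction to the case that an~$\emptyset$-matching exists only adds coordinates to the incidence vectors, so it does not lower the dimension. The minimum matchings are unchanged by a small perturbation of the weights, by positive scaling, and by adding a constant to all weights, as all~$X$-matchings have the same size. So we may assume positive integer weights, and Lemma~\ref{lem:main} applies to all~$X$ at once.
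\end{proof}

Call a list of models \emph{complete} if every~$X$ with~$\nu(X)<\infty$ is captured by one of them.

\begin{corollary}\label{cor:models}
In randomized time polynomial in~$n$ and~$W$, one can compute a list of~$2k$ models that is complete with probability at least~$1-2^{-k}$. A single model that is complete on its own can be computed deterministically in time~$2^k(n\log 2W)^{\BigOh(1)}$.
\end{corollary}

\begin{proof}
Any rational vectors~$a_e$ of rank at most~$d$ give a model. By Lemma~\ref{lem:basis}(ii), write~$a_e=\sum_i c_{e,i}\,a_{e_i}$ with~$|c_{e,i}|\leq2$, and put~$x_e=\sum_i c_{e,i}\,y_i$. If an optimal~$X$-matching~$M$ satisfies~$[e\in M]=\langle a_e,b\rangle$ for some~$b$, then the point with~$y_i=[e_i\in M]$ shows that this model captures~$X$.

For the first claim, let~$\omega(e)=4n|E|\,w(e)+\rho(e)$, with independent uniform~$\rho(e)\in\{1,\ldots,4|E|\}$, and take the vectors of Lemma~\ref{lem:main}. The total of~$\rho$ on a matching is less than~$4n|E|$, so~$X$-matchings of minimum $\omega$-weight are optimal. Fix~$X$ with~$\nu(X)<\infty$. Apply the isolation lemma to the optimal~$X$-matchings and to the optimal~$\emptyset$-matchings. With probability at least~$1/2$ both minima are unique, and then~$X$ is captured. With~$2k$ independent repetitions, a fixed~$X$ is missed with probability at most~$4^{-k}$. The claim follows by a union bound.

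For the second claim, number the edges and give the~$j$th edge~$e$ the weight~$2^{|E|+1}w(e)+2^j$. All matchings now have different weights. Compute the minimum~$X$-matching~$M_X$ for each feasible~$X$, which is also optimal for~$w$, and let~$a_e=([e\in M_X])_X$. These vectors have rank at most~$d$ by Theorem~\ref{thm:dim}. Keep a maximal linearly independent set of their coordinates and proceed as above.
\end{proof}

\section{A polynomial sketch for weighted matchings}\label{sec:sketch}

A model still has one linear form for every edge. In this section we shrink it to polynomial size, and then show how to answer queries from what is left.

\subsection{The construction}

Fix a model with variables~$y_1,\ldots,y_r$. Define the degree forms and the cost form by
\[
 s_v=\sum_{e\ni v}x_e\quad(v\in V),\qquad c=\sum_{e\in E}w(e)\,x_e ,
\]
and let
\[
 \mathcal P=\{x_e^2-x_e : e\in E\}\cup\{s_v-1 : v\in U\}.
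\]
A point~$y$ describes an~$X$-matching exactly if all polynomials in~$\mathcal P$ vanish at~$y$ and~$s_t(y)=[t\in X]$ for all~$t\in T$.

The polynomials of degree at most two form a space of dimension~$m=\binom{r+2}2$. By Lemma~\ref{lem:basis}(ii) we find~$\mathcal P'\subseteq\mathcal P$, of size at most~$m$, such that each member of~$\mathcal P$ is a combination of~$\mathcal P'$ with coefficients in~$[-2,2]$.

The coefficients of these polynomials may be long, so we round them. Let~$\|q\|$ be the sum of the absolute values of the coefficients of~$q$, and put
\[
 \delta=\frac1{10n^3W},\qquad \eta=\frac{\delta}{6m}.
\]
The \emph{record} of the model consists of~$n$, $W$, $r$, and, for each polynomial~$q$ among~$\mathcal P'$, the forms~$s_t$ with~$t\in T$, and~$c$, an approximation~$\tilde q$ with~$\|\tilde q-q\|\leq\eta$.

Each of these polynomials is either linear or of the form~$x_e^2-x_e$. In the second case we store only a rounded copy of the linear form~$x_e$. All coefficients are bounded by a polynomial in~$n$ and~$W$, and so are~$r$ and~$1/\eta$. Hence each approximation takes~$\BigOh(r+1)$ numbers of~$\BigOh(\log(nW))$ bits. Since~$r=\BigOh(k^2)$ and~$m=\BigOh(k^4)$, a record has~$\BigOh(k^6\log(nW))$ bits. A \emph{sketch} is the list of records of a list of models. It is \emph{complete} if that list of models is complete.

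\subsection{Answering queries}

Let~$Y$ be a symmetric matrix with rows and columns indexed by~$0,\ldots,r$. For a polynomial~$q$ of degree at most two, let~$Y(q)$ be obtained by replacing the monomials~$1$, $y_i$, and~$y_iy_j$ by~$Y_{00}$, $Y_{0i}$, and~$Y_{ij}$. Call~$Y$ \emph{admissible} if it is positive semidefinite, $Y_{00}=1$, and~$Y_{ii}\leq1$ for all~$i$. Then all entries lie in~$[-1,1]$, so~$|Y(q)|\leq\|q\|$. Moreover~$Y(\ell^2)\geq Y(\ell)^2$ for every linear form~$\ell$, because~$Y((\ell-t)^2)\geq0$ for all real~$t$. Call~$Y$ \emph{integral} if~$Y=(1,y)(1,y)^\top$ for some~$y\in\{0,1\}^r$. Such a matrix is admissible and has~$Y(q)=q(y)$.

\begin{definition}
Let~$X\subseteq T$ and let~$z$ be an integer. A \emph{certificate for~$(X,z)$} in a record is an admissible matrix~$Y$ such that
\[
 |Y(\tilde q)|\leq2\eta\quad(q\in\mathcal P'),\qquad
 |Y(\tilde s_t)-[t\in X]|\leq2\eta\quad(t\in T),\qquad
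 Y(\tilde c)\leq z+\tfrac14 .
\]
\end{definition}

The next lemma holds for every model, whatever sets it captures.

\begin{lemma}\label{lem:sound}
Let~$Y$ be a certificate for~$(X,z)$. If~$Y$ is integral or~$G$ is bipartite, then~$\nu(X)\leq z$.
\end{lemma}

\begin{proof}
We have~$|Y(q)|\leq3\eta$ for~$q\in\mathcal P'$, and hence~$|Y(q)|\leq6m\eta=\delta$ for all~$q\in\mathcal P$. Put~$u_e=Y(x_e)$ and~$S=U\cup X$. Then
\begin{equation}\label{eq:near}
 |Y(x_e^2)-u_e|\leq\delta,\qquad
 \Bigl|\sum_{e\ni v}u_e-[v\in S]\Bigr|\leq\delta,\qquad
 \sum_{e}w(e)\,u_e\leq z+\tfrac13 ,
\end{equation}
for all~$e\in E$ and~$v\in V$.

Suppose that~$Y$ is integral. Then~$Y(x_e^2)=u_e^2$, so~$|u_e|\,|1-u_e|\leq\delta$, and~$u_e$ is within~$2\delta$ of~$0$ or of~$1$. Let~$M$ be the set of edges for which it is close to~$1$. The degree of a vertex~$v$ in~$M$ is an integer within~$\delta+2n\delta<1$ of~$[v\in S]$. So~$M$ is an~$X$-matching. Its weight is at most~$z+1/3+n^2W\delta<z+1$, and thus at most~$z$.

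Now suppose that~$G$ is bipartite. From~$0\leq u_e^2\leq Y(x_e^2)\leq u_e+\delta$ we get~$u_e\geq-\delta$. Let~$u^+_e=\max(u_e,0)$. By~\eqref{eq:near}, the sum of~$u^+$ at each vertex~$v$ is within~$n\delta$ of~$[v\in S]$. Let~$u'$ be the restriction of~$u^+$ to the edges of~$G[S]$, divided by~$1+n\delta$. It is nonnegative and has sum at most one at each vertex, so it is a convex combination of matchings of~$G[S]$. Furthermore,
\[
 2\sum_e u'_e\ \geq\ \frac{1}{1+n\delta}\Bigl(\sum_{v\in S}\sum_{e\ni v}u^+_e-\sum_{v\notin S}\sum_{e\ni v}u^+_e\Bigr)\ \geq\ \frac{|S|-n^2\delta}{1+n\delta}\ \geq\ |S|-2n^2\delta .
\]
A matching of~$G[S]$ that is not perfect misses a vertex of~$S$. So the coefficients of such matchings in the combination add up to at most~$2n^2\delta<1$. In particular an~$X$-matching exists, and~$\nu(X)\leq nW/2$. As the weights are nonnegative,
\[
 \nu(X)-n^3W\delta\ \leq\ (1-2n^2\delta)\,\nu(X)\ \leq\ \sum_e w(e)\,u'_e\ \leq\ z+\tfrac13+n^2W\delta .
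\]
By the choice of~$\delta$ this gives~$\nu(X)<z+1$, and hence~$\nu(X)\leq z$.
\end{proof}

Conversely, a captured set has certificates, with enough slack to find one by convex programming.

\begin{lemma}\label{lem:complete}
Suppose that the model captures~$X$, and that~$z\geq\nu(X)$. Then~$(X,z)$ has an integral certificate. Moreover, some certificate for~$(X,z)$ can be found in time polynomial in the size of the record and of~$z$.
\end{lemma}

\begin{proof}
Let~$y$ describe an optimal~$X$-matching, and let~$Y^*=(1,y)(1,y)^\top$. This matrix satisfies the first two conditions of a certificate with~$\eta$ in place of~$2\eta$, and~$Y^*(\tilde c)\leq z+\eta$. So it is a certificate.

Let~$L\geq1$ bound~$\|\tilde q\|$ for all stored polynomials. Put~$\theta=\eta/(4L)$ and
\[
 Y^\circ=(1-\theta)\,Y^*+\theta\operatorname{diag}(1,\tfrac12,\ldots,\tfrac12).
\]
All eigenvalues of~$Y^\circ$ are at least~$\theta/2$, and~$Y^\circ_{ii}\leq1-\theta/2$ for~$i\geq1$. Consider any symmetric matrix~$Y$ with~$Y_{00}=1$ whose entries differ from those of~$Y^\circ$ by at most~$\theta/(2r+2)$. Then~$Y$ is admissible. Its entries differ from those of~$Y^*$ by at most~$2\theta$, so~$|Y(\tilde q)-Y^*(\tilde q)|\leq\eta/2$ for every stored~$\tilde q$. Hence~$Y$ is a certificate.

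Thus, in the coordinates other than~$Y_{00}$, the certificates form a bounded convex set that contains a cube of side~$(nW)^{-\BigOh(1)}$. This set has an exact polynomial-time separation algorithm, since positive semidefiniteness of a rational matrix can be tested by Gaussian elimination. The ellipsoid method~\cite[Chapter~3]{GLS88} therefore finds a point in it in polynomial time.
\end{proof}

We can now state the main result.

\begin{theorem}\label{thm:main}
Let~$G$ be an~$n$-vertex graph with~$k$ terminals and weights in~$\{0,\ldots,W\}$. In randomized time polynomial in~$n$ and~$W$, one can compute a sketch of~$\BigOh(k^7\log(nW))$ bits that is complete with probability at least~$1-2^{-k}$. A complete sketch of~$\BigOh(k^6\log(nW))$ bits can be computed deterministically in time~$2^k(n\log 2W)^{\BigOh(1)}$. The following two algorithms are deterministic, have no access to~$G$, and run in time polynomial in the size of their input.
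\begin{enumerate}[(a)]
\item A verifier, which reads a sketch, a set~$X\subseteq T$, an integer~$z$, and a witness of~$\BigOh(k^2)$ bits. It accepts only if~$\nu(X)\leq z$. If the sketch is complete and~$\nu(X)\leq z$, then it accepts some witness.
\item For bipartite~$G$, a query algorithm, which reads a sketch and a set~$X\subseteq T$. It returns an upper bound on~$\nu(X)$, and returns~$\nu(X)$ if the sketch is complete.
\end{enumerate}
\end{theorem}

\begin{proof}
Take the records of the models from Corollary~\ref{cor:models}. For~(a), the witness names a record and a point~$y\in\{0,1\}^r$, and the verifier checks that~$(1,y)(1,y)^\top$ is a certificate. This is correct by Lemmas~\ref{lem:sound} and~\ref{lem:complete}.

For~(b), perform a binary search over~$z\in\{0,\ldots,nW\}$ in each record. At each step, run the algorithm of Lemma~\ref{lem:complete} within its time bound, and check whether it has returned a certificate. Output the least~$z$ for which a certificate was found in any record, or~$\infty$ if there was none. By Lemma~\ref{lem:sound}, the output is at least~$\nu(X)$. In a record whose model captures~$X$, a certificate is found exactly when~$z\geq\nu(X)$, so the search in that record finds~$\nu(X)$.
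\end{proof}

Two common forms of the problem follow by standard reductions. The first is the weighted counterpart of the encoding of linkages in~\cite{KW14}. The second is the weighted counterpart of the matching sketches of~\cite{AKLT15,FKQ16}.

\begin{corollary}\label{cor:forms}
Theorem~\ref{thm:main} also holds for the following queries, with the same bounds on size and construction time.
\begin{enumerate}[(i)]
\item In a digraph~$D$ with arc lengths in~$\{0,\ldots,W\}$: given disjoint~$P,Q,R\subseteq T$ with~$|P|=|Q|$, find the minimum total length of~$|P|$ vertex-disjoint paths from~$P$ to~$Q$ in~$D-R$. These queries take polynomial time.
\item In a graph~$G$: given~$R\subseteq T$, find the maximum weight of a matching in~$G-R$. Here the sketch certifies lower bounds, and queries take polynomial time if~$G$ is bipartite.
\end{enumerate}
\end{corollary}

\begin{proof}
For~(i), create vertices~$v^+$ and~$v^-$ for each vertex~$v$, joined by an edge of weight zero. For each arc~$(u,v)$ add an edge~$u^+v^-$ whose weight is the length of the arc. This graph is bipartite, and its terminals are the copies of~$T$. Delete~$P^-$, $Q^+$, $R^+$, and~$R^-$. The perfect matchings of the rest correspond to systems of disjoint paths from~$P$ to~$Q$ in~$D-R$, together with disjoint cycles. The cycles can be dropped, as lengths are nonnegative.

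For~(ii), take two copies of~$G$ with weights~$W-w(e)$, and join each vertex to its copy by an edge of weight~$W$. This preserves bipartiteness. After both copies of~$R$ are deleted, the minimum weight of a perfect matching is~$W\,|V\setminus R|$ minus twice the maximum weight of a matching in~$G-R$.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Kernelization}

Many parameterized algorithms try all choices for a few edges and finish with a weighted matching computation. The following problem describes this pattern.

\begin{quote}
\textsc{Constrained Matching}\\
{\bf Input:} A graph with nonnegative integer weights written in unary, a set~$T$ of~$k$ terminals, a Boolean circuit~$\Phi$ with one input for each terminal, and an integer~$z$.\\
{\bf Parameter:} $k+|\Phi|$.\\
{\bf Question:} Is there a set~$X\subseteq T$ that satisfies~$\Phi$ and has~$\nu(X)\leq z$?
\end{quote}

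\begin{proposition}\label{prop:compress}
\textsc{Constrained Matching} has a randomized compression into a language in~\NP. The output consists of~$\Phi$ and~$\BigOh(k^8)$ further bits. Negative instances stay negative, and the error probability is at most~$2^{-k}$.
\end{proposition}

\begin{proof}
If~$2^k\leq nW$, then we can try all sets~$X$ in polynomial time. Otherwise~$\log(nW)<k$, and the randomized sketch of Theorem~\ref{thm:main} has~$\BigOh(k^8)$ bits. We may assume~$0\leq z\leq nW$. Output the sketch, $\Phi$, and~$z$. The target language asks for a set~$X$ satisfying~$\Phi$ and a witness that the verifier accepts.
\end{proof}

We give two examples. \textsc{Max-Cut} is polynomial on planar graphs~\cite{Had75}, and fixed-parameter tractable in the number of crossings of a given drawing~\cite{CDJ20,KKMT19}. \textsc{Mixed Chinese Postman} asks for a shortest closed walk that traverses every arc and every undirected edge of a mixed graph. It is \NP-hard even with unit weights~\cite{Pap76}, and fixed-parameter tractable in the number of undirected edges (see~\cite{BNSW14}). We are not aware of an earlier polynomial kernel for either problem, even with unit weights.

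\begin{theorem}
With nonnegative integer weights written in unary, the following problems have randomized polynomial kernels.
\begin{enumerate}[(i)]
\item \textsc{Max-Cut}, parameterized by the number of crossings in a given drawing.
\item \textsc{Mixed Chinese Postman}, parameterized by the number of undirected edges.
\end{enumerate}
\end{theorem}

\begin{proof}
Both problems are \NP-hard with the parameter in unary. For~(i), note that every graph has a drawing with polynomially many crossings, computable in polynomial time. By Proposition~\ref{prop:compress}, it is enough to reduce an instance with parameter~$h$ to \textsc{Constrained Matching} with parameter~$\BigOh(h)$.

(i) At each crossing, place a new vertex on each of the two edges just before and just after the crossing. Delete the two short pieces that cross, and join the four new vertices by a 4-cycle of weight zero around the crossing point. Each original edge falls into one or more segments. One segment keeps the weight of the edge; the others get weight zero and are called \emph{fixed}. Add edges of weight zero to make the resulting plane graph connected.

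Call a cut of this graph \emph{legal} if it contains no fixed segment, and contains all or none of the edges of each new 4-cycle. The second condition says that opposite vertices of the 4-cycle lie on the same side. So legal cuts correspond to cuts of the original graph, with the same weights. Call the fixed segments and the edges of the 4-cycles \emph{special}. There are~$6h$ special edges.

In a connected plane graph, an edge set is a cut exactly if every facial walk meets it an even number of times. Build a new graph with one vertex for each of the two sides of each edge. Join the two sides of an edge by an edge of the same weight, and join the sides on each face by a clique of weight zero. An edge set of the plane graph is then the complement of a cut exactly if the corresponding edges extend, by clique edges, to a perfect matching.

Finally, for each special edge, remove the edge that joins its two sides, and attach a pendant terminal to each side with weight zero. Among parallel edges keep a lightest one. The circuit~$\Phi$ requires that~$X$ contain both or neither of the two terminals of a special edge, reads ``both'' as ``not cut'', and checks legality. The minimum of~$\nu(X)$ over the sets satisfying~$\Phi$ is the total edge weight minus the weight of a maximum cut.

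(ii) We may assume that the mixed graph is strongly connected, as otherwise, isolated vertices aside, there is no tour. Choose a direction for every undirected edge, and call the resulting arcs and the original arcs \emph{required}. Consider tours that traverse each required arc. Such a tour assigns to the head of each required arc the tail of the next one, and walks between the two. Conversely, take any bijection from the heads to the tails, and join each assigned pair by a shortest path. These paths and the required arcs form a balanced connected multidigraph, which has an Euler tour. So the shortest tour for these directions has the total weight of the graph plus the minimum cost of such a bijection, where costs are distances.

Build a complete bipartite graph with a left vertex for the head of each arc and a right vertex for its tail, weighted by distances. For each undirected edge add a head and a tail for each of its two directions, and let these~$4h$ vertices be the terminals. The circuit~$\Phi$ requires that, for each undirected edge, $X$ contain the head and tail of exactly one direction.
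\end{proof}

\subsection{Work functions}

In the server problem, $\kappa$ servers move in a metric space to serve requests~$r_1,r_2,\ldots$. The \emph{work function}~$f_t(X)$ is the least cost of starting from the initial configuration, serving the first~$t$ requests, and ending in the configuration~$X$. The work function algorithm chooses its move from~$\kappa$ values of~$f_t$. Koutsoupias and Papadimitriou~\cite{KP95} proved that it is~$(2\kappa-1)$-competitive. The usual exact implementations store either a table indexed by all configurations or the entire sequence of requests. Neither is necessary.

\begin{corollary}
On a metric with~$N$ points and integer distances at most~$\Delta$, each work function~$f_t$ has a description of~$(\kappa N\log(2t\Delta))^{\BigOh(1)}$ bits, from which its values can be computed in polynomial time. The work function algorithm can be run exactly and deterministically within a space bound of the same form.
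\end{corollary}

\begin{proof}
We use the flow formulation of the offline problem~\cite{CKPV91}. Build a bipartite graph whose left side has a vertex for each initial server position and each request. Its right side has a vertex for each request, and~$\kappa$ terminals for each point of the metric. Join each initial position to all right vertices, and each left request to all later right requests and to all terminals. Weights are distances. For a set~$X$ of~$\kappa$ terminals, an~$X$-matching partitions the requests into~$\kappa$ chronological chains that lead from the initial positions to~$X$. By the triangle inequality, $\nu(X)=f_t(X)$. The first claim now follows from the deterministic sketch of Theorem~\ref{thm:main}.

For the second claim, suppose that we hold a description of~$f_t$. We can evaluate~$f_{t+1}$ by the recurrence
\[
 f_{t+1}(X)=\min_{x\in X}\bigl(f_t(X-x+r_{t+1})+\operatorname{dist}(x,r_{t+1})\bigr).
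\]
Enumerate all strings up to the length given by the first claim. Stop at one on which the query algorithm, within its time bound, returns~$f_{t+1}(X)$ for every configuration~$X$. Such a string exists, and the search needs only polynomial space. Then discard the old description.
\end{proof}

The update in this proof is not claimed to run in polynomial time.

\subsection{A note on lower bounds}

Let~$G$ consist of a complete graph on~$T$ and one further, disjoint edge~$g$. The~$\emptyset$-matching is~$\{g\}$, and the~$\{i,j\}$-matching is~$\{g,ij\}$. These~$\binom k2+1$ incidence vectors are linearly independent, so Theorem~\ref{thm:dim} is tight. In the same graph, $\nu$ determines all the weights, so every encoding needs~$\Omega(k^2\log(W+1))$ bits.

It is also essential that the weights are costs and not capacities. Krauthgamer and Rika~\cite{KR13} showed that storing all minimum terminal cuts of a graph with large capacities requires space exponential in~$k$.

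\section{Conclusion}

The optimal weighted matchings for all subsets of~$k$ terminals lie in a space of dimension~$\binom k2+1$, and a basis of the equations that describe matchings in this space is an exact sketch of polynomial size. This extends compression by matrices from the existence of linkages and matchings to their costs, and makes it available for problems whose polynomial-time core is a weighted matching or a min-cost flow with unit capacities.

Several questions remain. Can the sketch be replaced by a weighted graph with polynomially many vertices, as in the unweighted case~\cite{KW20}? Can it be computed in time polynomial in~$\log W$, or deterministically along the lines of~\cite{KK26}? Can queries be answered in polynomial time in general graphs, where our relaxation does not see the odd-set constraints? There is also a gap between the exponents~$2$ and~$6$ in the size. Finally, our equations express degrees but not connectivity, so they do not answer Wahlstr\"om's question~\cite{Wah13} on compressing shortest cycles through given vertices.

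\end{document}
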